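# A short proof that contractible 3-manifolds other than ℝ³ have infinite simplicial volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bargagnati and Frigerio proved that a contractible 3-manifold has simplicial volume $0$ if it is homeomorphic to $\mathbb R^3$, and $+\infty$ otherwise. We give a short proof, based on one explicit cocycle and an elementary argument about one Seifert piece. It uses no bounded cohomology theory, no results on the simplicial volume of compact 3-manifolds, and no classification of graph links. An optional appendix also removes Gabai's theorem on the Thurston norm.

## 1. Introduction

For a real singular chain, put $\|\sum a_\sigma\sigma\|=\sum|a_\sigma|$. The *simplicial volume* $\|M\|$ of an oriented manifold $M$ without boundary is the infimum of the norms of its locally finite fundamental cycles [Gr].

**Theorem** (Bargagnati–Frigerio [BF]). *Let $M$ be a contractible 3-manifold without boundary. Then $\|M\|=0$ if $M$ is homeomorphic to $\mathbb R^3$, and $\|M\|=+\infty$ otherwise.*

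**Previous work.** The equality $\|\mathbb R^3\|=0$ goes back to Gromov [Gr]. For the rest, the only proof we know of is that of [BF]. It uses a theorem of Gabai to build an exhaustion by solid tori, and then relies on three further bodies of theory:

1. Bounded cohomology (duality, amenability, special cocycles and their extension), to prove an isometric excision theorem [BF, Proposition 2.3].
2. The simplicial volume of compact 3-manifolds: additivity, comparison of the relative and locally finite invariants, the gap at zero, and the characterization of graph manifolds [BF, Lemma 2.2 and §4].
3. The Eisenbud–Neumann classification of graph links [EN], followed by an induction over cablings and connected sums [BF, Theorem 4.1].

**What is new.** We prove the full theorem without any of these three.

- Items 1 and 2 are replaced by one explicit formula (Lemma 1).
- Item 3 is replaced by asking whether one Seifert fibre is a meridian (Lemma 4).
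- Two solid tori and one hyperbolic piece take the place of the exhaustion.

The proof is complete at the end of §5. The appendix shows that Lemma 1 can also replace Gabai's theorem, leaving geometrization as the only deep input. Some such input is unavoidable. A punctured homotopy 3-sphere is properly homotopy equivalent to $\mathbb R^3$, so the theorem implies the Poincaré conjecture.

**Credit.** The plan of finding tori and then finding volume between them comes from [BF], and Lemmas 2 and 3 are shortened forms of steps taken there. Lemma 1 combines Gromov–Thurston straightening with the tree projection of [Gr] and [BBFIPP]. Sending vertices to cusp points is what makes averaging over amenable groups unnecessary. The dichotomy in Lemma 4 is classical for graph manifolds [W]; see [Ma] for its use in open ones.

## 2. Standard results used

We work with smooth oriented 3-manifolds, which loses nothing by Moise's theorem. We use the loop theorem and van Kampen's theorem freely. In particular, cutting along disjoint $\pi_1$-injective tori gives $\pi_1$-injective pieces. We also quote the following.

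**(R1) Poincaré conjecture** (Perelman; see [MT]). A compact simply connected 3-manifold bounded by a sphere is a ball.

**(R2) Brown** [Br]. A manifold that is an increasing union of open 3-balls is homeomorphic to $\mathbb R^3$.

**(R3) Torus decomposition and Thurston's hyperbolization** [T, Mo]. A compact connected irreducible 3-manifold with nonempty boundary can be cut along finitely many disjoint $\pi_1$-injective tori into Seifert fibred pieces and hyperbolic pieces. *Hyperbolic* means that the interior has a complete hyperbolic metric whose cusps are exactly the ends given by torus boundary components.

**(R4) Margulis lemma** [BP, Chapter D]. There is $v>0$ such that every complete hyperbolic 3-manifold has volume at least $v$.

**(R5) Seifert manifolds** [S, §3]. Let $P$ be a compact connected Seifert manifold with nonempty boundary. A regular fibre is nontrivial in $\pi_1P$. The boundary is $\pi_1$-injective unless $P$ is a solid torus. The fibration extends over a solid torus glued to a boundary component unless the fibre is a meridian.

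**(R6) Gabai** [Ga, Corollary 6.18]. On the second homology of a compact 3-manifold, the Thurston norm is half the $\ell^1$-seminorm. Hence an integral class represented over $\mathbb R$ by a cycle of norm less than $2$ is represented by disjoint embedded spheres and tori.

Finally, the definition of a fundamental cycle $z$ of $M$ gives:

$(\ast)$ If $L\subset M$ is compact and $c$ is a finite subsum of $z$ containing every simplex that meets $L$, then $\partial c=-\partial(z-c)$ misses $L$, and $c$ represents the orientation class in $H_3(M,M\setminus L)$.

## 3. An explicit cocycle

The main proof needs only the case $k=3$ of the following lemma. For continuous chains, $\int_c\omega$ denotes the pairing with the relative de Rham class of $\omega$.

**Lemma 1.** *Let $X$ be a 3-manifold without boundary. Let $N\subset X$ be a connected 3-dimensional submanifold, closed as a subset, whose boundary consists of finitely many tori that are $\pi_1$-injective in $X$. Suppose that $U=\operatorname{int}N$ has a complete hyperbolic metric with a cusp at each of these tori.*

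*Let $k\in\{2,3\}$, and let $\omega$ be a closed $k$-form on $U$ with $|\omega|\le1$ that vanishes near $\partial N$. Extend it by zero to $X$. Then every finite $k$-chain $c$ in $X$ whose boundary misses $U$ satisfies*
$$\Big|\int_c\omega\Big|\le\pi\|c\|.$$

*Proof.* We may assume that $X$ is connected. Choose disjoint open horoball neighbourhoods of these cusps on which $\omega$ vanishes. Their union with $X\setminus U$ is an open set $C\subset X$.

Call the components of the preimage of $U$ in the universal cover $\widetilde X$ *chambers*. Since $U$ is $\pi_1$-injective, each chamber $D$ is isometric to $\mathbb H^3$, and the cusp neighbourhoods lift to disjoint horoballs in $D$. The frontier of $D$ consists of planes, each of which separates $\widetilde X$. So each component of $X\tilde{\phantom{a}}\!\setminus D:=\widetilde X\setminus D$ lies behind exactly one plane and is adjacent to exactly one of these horoballs. Define
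$$r_D:\widetilde X\to D\cup\partial_\infty D$$
to be the identity on $D$ and to send each component of $\widetilde X\setminus D$ to the centre of its horoball.

Given a singular $k$-simplex $\sigma$ in $X$, let $x_0,\dots,x_k$ be the vertices of a lift, and put
$$\Phi(\sigma)=\sum_D\ \int_{[r_Dx_0,\dots,r_Dx_k]}\widetilde\omega .$$
Here the brackets denote the geodesic simplex, possibly with ideal vertices, and $\widetilde\omega$ is the lift of $\omega$. By equivariance, the choice of lift does not matter. The lemma follows from four observations.

*(a) At most one term is nonzero, so $|\Phi(\sigma)|\le\pi$.* Let $D\ne D'$ be chambers. Let $A$ be the component of $\widetilde X\setminus D$ containing $D'$, and let $A'$ be the component of $\widetilde X\setminus D'$ containing $D$. The set $\widetilde X\setminus A$ is connected, contains $D$ and misses $D'$. Hence $\widetilde X=A\cup A'$. There are at least three vertices, so two lie in $A$ or two lie in $A'$. Thus the term of $D$ or of $D'$ has a repeated vertex and vanishes. The bound follows because geodesic triangles have area at most $\pi$ and geodesic tetrahedra have volume less than $\pi$.

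*(b) $\Phi$ is a cocycle.* Apply Stokes' theorem in each chamber. Ideal vertices cause no difficulty: near such a vertex, a geodesic simplex lies in a horoball on which $\widetilde\omega=0$.

*(c) $\Phi$ vanishes on simplices in $C$.* For each $D$, a lift of such a simplex stays in the union of one horoball of $D$ and the component of $\widetilde X\setminus D$ behind it. So the points $r_Dx_i$ lie in that horoball or at its centre. Horoballs are convex, so the integral is zero.

*(d) $\Phi(c)=\int_c\omega$.* By (b) and (c), both sides depend only on the class of $c$ in $H_k(X,C)$. By excision, we may assume that $c$ lies in $U$ and that $\partial c$ lies in the cusp neighbourhoods. For a simplex in $U$, only the chamber containing its lift contributes. Thus $\Phi(c)$ is the integral of $\omega$ over the usual geodesic straightening of $c$. By convexity, the geodesic homotopy from $c$ to its straightening keeps $\partial c$ in the cusp neighbourhoods, so it does not change the integral. ∎

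## 4. Finding a hyperbolic piece

From now on $M$ is a contractible 3-manifold. It is noncompact and $H_1(M)=H_2(M)=0$. So every closed connected surface $S\subset M$ separates $M$ and bounds a unique compact submanifold, its *inside*. We say that $S$ *encloses* a set if that set lies in the interior of its inside. We note three facts.

- By van Kampen's theorem and (R1), the inside of a sphere is a ball.
- Let $L$ be a connected set disjoint from $S$, and let $x\in L$. Then $S$ encloses $L$ if and only if $[S]\neq0$ in $H_2(M\setminus\{x\})\cong H_3(M,M\setminus\{x\})$.
- Let $P\subset M$ be a compact connected 3-dimensional submanifold. Each component of $M\setminus\operatorname{int}P$ is bounded by one component of $\partial P$, and one of them is noncompact. We call the boundary of that one the *outer boundary* of $P$. Its inside is the union of $P$ and the insides of the other components of $\partial P$.

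**Lemma 2.** *If $\|M\|<\infty$, then every compact set $L\subset M$ is enclosed by a sphere or a torus.*

*Proof.* Enlarge $L$ so that it is nonempty and connected. Let $\alpha\in H_2(M\setminus L;\mathbb Z)$ be the boundary of the orientation class in $H_3(M,M\setminus L;\mathbb Z)$. Let $z$ be a fundamental cycle of finite norm. By $(\ast)$, the class $\alpha$ is represented over $\mathbb R$ by cycles $\partial c$ whose norms
$$\|\partial c\|\le4\|z-c\|$$
are arbitrarily small.

Take such a cycle of norm less than $2$. Some compact submanifold of $M\setminus L$ contains a homology from it to an integral cycle representing $\alpha$. By (R6), $\alpha$ is represented by spheres and tori in $M\setminus L$. For $x\in L$, the image of $\alpha$ in $H_2(M\setminus\{x\})$ is nonzero. So one of these surfaces encloses $L$. ∎

In the next two lemmas, $K\subset M$ is a compact connected set that is enclosed by no sphere.

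**Lemma 3.** *A torus $T$ enclosing $K$ is $\pi_1$-injective in $M\setminus K$, and its inside is a solid torus.*

*Proof.* Compressing $T$ along a disc in $M\setminus K$ would give a sphere homologous to $T$ in $M\setminus K$, and this sphere would enclose $K$. So there is no such disc, and the loop theorem gives the first claim.

Since $M$ is simply connected, $T$ does have a compressing disc in $M$. This disc meets $K$, so it lies in the inside of $T$. Cutting the inside along it leaves the inside of a sphere, which is a ball. Hence the inside of $T$ is a solid torus. ∎

**Lemma 4.** *Let $V,V'\subset M$ be solid tori with $K\subset\operatorname{int}V$ and $V\subset\operatorname{int}V'$. Suppose that $\pi_1V\to\pi_1V'$ is trivial. Then $W=V'\setminus\operatorname{int}V$ contains a compact hyperbolic piece $N$ bounded by tori that are $\pi_1$-injective in $M\setminus K$.*

*Proof.* A sphere in $\operatorname{int}W$ does not enclose $V$, so its inside is a ball in $W$. Thus $W$ is irreducible, and we cut it into pieces by (R3). By Lemma 3, both components of $\partial W$ are $\pi_1$-injective in $M\setminus K$. Hence so is $W$, and so are all boundary tori of the pieces. It remains to show that some piece is not Seifert fibred. Suppose that they all are.

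Consider the boundary tori of pieces whose inside $V_1$ contains $V$ and has $\pi_1V\to\pi_1V_1$ injective. The torus $\partial V$ qualifies and $\partial V'$ does not. Choose one with $V_1$ maximal. Let $P$ be the piece adjacent to $\partial V_1$ from outside, and let $V_2$ be the inside of the outer boundary of $P$. Then
$$V_2=V_1\cup P\cup E_1\cup\dots\cup E_s\qquad(s\ge0),$$
where the $E_j$ are the insides of the remaining boundary tori of $P$.

By Lemma 3, $V_1$ and $V_2$ are solid tori. We show that $\pi_1V_1\to\pi_1V_2$ is nonzero. As a homomorphism $\mathbb Z\to\mathbb Z$ it is then injective, which contradicts maximality. Let $h\subset\partial V_1$ be a regular fibre of $P$.

*Case 1: $h$ bounds a meridian disc of $V_1$.* Attach to this disc an annulus of fibres in $P$ running from $h$ to $\partial V_2$. The result is a properly embedded disc in $V_2$ that meets the core of $V_1$ transversely in one point. So this core is nonzero in $H_1(V_2)$.

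*Case 2: $h$ is not a meridian of $V_1$.* By (R5), the fibration extends to $Q=V_1\cup P$, and $h$ is nontrivial in $\pi_1Q$. It suffices to show that $Q$ is $\pi_1$-injective in $V_2$. If $s=0$, then $Q=V_2$. If $s>0$, then $Q$ is not a solid torus, so each $\partial E_j$ is $\pi_1$-injective in $Q$. It is also $\pi_1$-injective in $E_j$, because $E_j\subset M\setminus K$. Van Kampen's theorem now gives the injectivity. ∎

## 5. Proof of the theorem

**Suppose that $M$ is not homeomorphic to $\mathbb R^3$.** By (R2), some compact connected set $K\subset M$ is enclosed by no sphere. Assume that $M$ has a fundamental cycle $z$ of finite norm. With $v$ as in (R4), choose a finite subsum $z_0$ that contains every simplex meeting $K$ and satisfies
$$\|z-z_0\|<v/\pi .$$

By Lemmas 2 and 3, there is a solid torus $V$ whose interior contains $K$ and all simplices of $z_0$. By the same lemmas, there is a solid torus $V'$ whose interior contains $V$ and a null-homotopy of the core of $V$. Let $N\subset V'\setminus\operatorname{int}V$ be the hyperbolic piece given by Lemma 4, and let $U$ be its interior.

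Let $c$ be the subsum of $z$ formed by the simplices that meet $N$. None of them belongs to $z_0$. Hence $\|c\|<v/\pi$, and $c$ lies in $X=M\setminus K$. By $(\ast)$ and excision, $c$ represents the orientation class in $H_3(X,X\setminus N)$. For every smooth compactly supported $f:U\to[0,1]$, Lemma 1 gives
$$\int_U f\,d\mathrm{vol}=\int_c f\,d\mathrm{vol}\le\pi\|c\| .$$
Thus $\operatorname{vol}(U)\le\pi\|c\|<v$, contradicting (R4). Therefore $\|M\|=+\infty$.

**Suppose that $M=\mathbb R^3$.** Choose $g:S^2\to S^2$ of degree $2$, and put $F(tx)=2t\,g(x)$ for $x\in S^2$ and $t\ge0$. Then $F$ is proper of degree $2$, and $|F(y)|=2|y|$.

Let $a$ be a finite chain representing the orientation class in $H_3(\mathbb R^3,\mathbb R^3\setminus\{0\})$. The chain $\frac12F_*a$ represents the same class. So there is a finite chain $u$ in $\mathbb R^3\setminus\{0\}$ with $\partial u=\frac12F_*\partial a-\partial a$. The chain
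$$z=a+\sum_{n\ge0}2^{-n}F^n_*u$$
is locally finite and has finite norm. Its boundary telescopes to zero, and it agrees with $a$ near $0$, so it is a fundamental cycle. The chains $2^{-n}F^n_*z$ are then fundamental cycles whose norms tend to zero. Hence $\|\mathbb R^3\|=0$. ∎

## Appendix. Doing without Gabai's theorem

We used (R6) only in Lemma 2. Here is a proof of that lemma from Lemma 1 with $k=2$.

Every compact set is enclosed by a closed connected surface, namely the outer boundary of a compact connected submanifold containing it in its interior. So we may assume that $L$ is the inside of such a surface $\Sigma_0$. The class $\alpha$ is represented by a parallel copy $\Sigma$ of $\Sigma_0$ just outside $L$. As before, it is also represented by real cycles $b$ of arbitrarily small norm. Suppose that no sphere or torus encloses $L$. We obtain a contradiction by bounding $\|b\|$ below by a universal positive constant.

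**Reduction to a 2-form.** Given $b$, choose a closed connected surface $\Sigma_1$ enclosing both $L$ and a homology in $M\setminus L$ from $b$ to $\Sigma$. Let $Y$ be the compact region between $\Sigma_0$ and $\Sigma_1$. Both surfaces have genus at least $2$, and $Y$ is irreducible, as in Lemma 4.

Cut $Y$ by (R3). No cutting torus encloses $L$, so a single piece contains both $\Sigma_0$ and $\Sigma_1$. This piece is not Seifert fibred, so its interior $U$ is hyperbolic. Pushing $\Sigma$ towards $\Sigma_0$, we may assume that $\Sigma\subset U$.

It suffices to find a closed 2-form $\omega$ on $U$ that vanishes far out in the cusps and satisfies
$$\int_\Sigma\omega=\pm1,\qquad|\omega|\le\lambda,$$
with $\lambda$ universal. Lemma 1, applied to $\omega/\lambda$ and $X=\operatorname{int}Y$, then gives $\|b\|\ge1/(\pi\lambda)$.

**A path in the thick part.** We use the thick–thin form of the Margulis lemma [BP, Chapter D]. For a universal $\rho>0$, the points of $U$ with injectivity radius less than $5\rho$ form a locally finite union of cusp neighbourhoods and bounded tubes. These have disjoint closures and connected boundaries, so their complement $\Theta$ is connected. It is unbounded on both sides of $\Sigma$, because the ends at $\Sigma_0$ and $\Sigma_1$ are not cusps.

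Let $Z\subset\Theta$ be a maximal set of points at mutual distance at least $\rho$. The balls $B(x,\rho/2)$ with $x\in Z$ are disjoint and embedded. Comparing volumes, any ball of radius $4\rho$ contains at most $m$ points of $Z$, with $m$ universal.

Join two points of $Z$ when their distance is less than $2\rho$. This graph is locally finite. It is connected because the balls $B(x,\rho)$ cover $\Theta$. It has infinitely many vertices on each side of $\Sigma$, and only finitely many edges joining the two sides. By König's lemma it contains a ray on each side. Joining these rays gives a path $(x_i)_{i\in\mathbb Z}$ without repeated vertices, whose two tails lie on opposite sides of $\Sigma$.

**The form.** Let $\eta_i$ be a radial bump 3-form of integral $1$ supported in $B(x_i,\rho)$, with the same profile for all $i$. Then $\eta_{i+1}-\eta_i$ has integral $0$ and is supported in $B(x_i,3\rho)$. The compactly supported Poincaré lemma gives a 2-form $\omega_i$ supported in $B(x_i,4\rho)$ with
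$$d\omega_i=\eta_{i+1}-\eta_i .$$
These balls are all isometric to one ball in $\mathbb H^3$, and the integral operator in the Poincaré lemma is bounded in the supremum norm. So $|\omega_i|\le\lambda_0$, with $\lambda_0$ universal.

The locally finite sum $\omega=\sum_i\omega_i$ is closed, by telescoping, and satisfies $|\omega|\le m\lambda_0$. It is supported within $4\rho$ of $\Theta$, so it vanishes far out in the cusps. For large $n$, it agrees near $\Sigma$ with the compactly supported form $\sum_{i=-n}^{n-1}\omega_i$, whose differential is $\eta_n-\eta_{-n}$. These two bumps lie on opposite sides of $\Sigma$. Stokes' theorem on one side gives $\int_\Sigma\omega=\pm1$. ∎
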